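\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euA}{\mathfrak A}
\newcommand{\eub}{\mathfrak b}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\Sq}{\mathbb S_q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Galois module structure without scaffolds]{Ramification breaks and
integral Galois module structure without scaffolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a finite Galois extension of local fields, with nilpotent
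Galois group and with wild inertia group of order $p^n$. For the special
extensions which possess a Galois scaffold of high precision, Byott, Childs
and Elder gave a criterion, in terms of the ramification breaks, for a
fractional ideal to be free over its associated order. We prove that their
criterion is necessary for freeness whether or not a scaffold exists. No
further hypothesis is needed in characteristic $p$, or if $K$ contains the
$p$th roots of unity; otherwise we exclude breaks close to their maximal
values. For abelian extensions, this determines exactly which residues of
the largest break modulo $p^n$ are compatible with freeness. We then extend
the divisibility theorem of Bertrandias and Ferton to every degree: if the
valuation ring is free, this residue satisfies one of finitely many systems
of divisibility conditions, given by polynomials independent of $p$, and
there is a converse. For arbitrary ideals, on the other hand, we show that
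deciding freeness is coNP-complete for each fixed $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a finite Galois extension of local fields of residue
characteristic $p$, with Galois group $G$. Denote the valuation rings by
$\euO_L$, $\euO_K$ and their maximal ideals by $\euP_L$, $\euP_K$. If $L/K$
is tame, then every fractional ideal $\euP_L^h$ is free over $\euO_K[G]$
\cite{noether,ullom}. In general, the only order in $K[G]$ over which
$\euP_L^h$ can be free is its associated order
$$ \euA(h)=\{\alpha\in K[G] : \alpha\cdot\euP_L^h\subseteq\euP_L^h\}. $$
The question of when it is free over this order goes back to Leopoldt
\cite{leopoldt}, and is known as the local Leopoldt problem.

For ramified extensions of degree $p$ the answer is numerical. Suppose that
the ramification break $b_1$ is not close to its maximal value, and let $c$
be its least residue mod $p$. Bertrandias and Ferton \cite{BF} proved that
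$\euO_L$ is free if and only if $c\mid p-1$, and Ferton \cite{ferton} read
off the free ideals from the continued fraction of $b_1/p$. See
\cite{aiba,dST,huynh} for characteristic $p$, and \cite{BBF,gil} for further
cases. In degree $p^n$, Byott, Childs and Elder \cite{BCE} gave a numerical
criterion for freeness, which applies if $L/K$ has a Galois scaffold of high
enough precision. For $n\geq2$ this is a severe restriction. For instance,
it forces all the breaks to be congruent mod $p^n$ \cite{keating}.

Our purpose is to show that this criterion governs extensions without a
scaffold as well, and to find out what it says. Theorem~\ref{nec} states
that the criterion is \emph{necessary} for freeness in every extension with
nilpotent Galois group, so in every abelian extension and every Galois
$p$-extension. This holds without restriction in characteristic $p$, and
over every $p$-adic field containing the $p$th roots of unity (hence over
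every $2$-adic field). Over other $p$-adic fields we exclude nearly maximal
breaks; some such exclusion is needed already in degree $p$. Thus an ideal
which a scaffold of high precision fails to make free is never free, in any
of these extensions with the same breaks.

The criterion is a system of inequalities, whose number grows exponentially
with $n$, and its arithmetic meaning is not apparent. In
Theorem~\ref{div} we show that, for valuation rings of abelian extensions,
it is a matter of divisibility in every degree. In particular, if $\euO_L$
is free and $c$ is the least residue mod $p^n$ of the largest break,
assumed prime to $p$, then
$$ c \mid a_0+a_1p+\cdots+a_np^n \quad\text{for some } a_j\in\bZ
   \text{ with } 0<a_0^2+\cdots+a_n^2\leq4(n+1). $$
For fixed $n$, therefore, only $O(p^{\varepsilon})$ of the residue classes
mod $p^n$ allow a free valuation ring. Ferton's theorem behaves differently.
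Theorem~\ref{hard} states that, for each fixed $p$, it is coNP-complete to
decide whether a given ideal is free, even in the extensions
$z^{p^n}-z=T^{-c}$. Unless $\mathrm{P}=\mathrm{NP}$, there is no efficiently
computable substitute for the continued fraction which works in all degrees.

The idea behind Theorem~\ref{nec} can be described briefly. If $\rho$ is a
free generator of $\euP_L^h$, then the value $\alpha\cdot y$ lies in
$\euP_L^h$ as soon as $\alpha\cdot\rho$ and $y$ do. This statement involves
three ideals, and a central element of $K[G]$ can be moved freely between
them. If $\sigma$ is central of order $p$, then the trace for
$\langle\sigma\rangle$ is essentially $(\sigma-1)^{p-1}$. We share these
$p-1$ factors among the three ideals, and obtain a statement of the same
shape for the fixed field of $\sigma$. After $n$ steps we reach a tame
extension, where the statement becomes an inequality. The different ways of
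sharing out the factors give exactly the inequalities of \cite{BCE}. At no
point do we need to know the associated order.

We now discuss earlier work in higher degree. For the valuation ring, the
criterion was first found by Miyata \cite{miyata} for a family of Kummer
extensions. It was analyzed by Byott \cite{byott08}, who showed that it
holds if $c\mid p^m-1$ for some $m\leq n$, that the converse is true for
$n\leq2$, and that the converse can fail for larger $n$. Byott and Elder
\cite{BE} met the same criterion in characteristic $p$. Outside such
families, the closest results to ours are those of Bondarko
\cite{bon00,bon02,bon07}. He proves that, under additional hypotheses, an
abelian totally ramified $p$-extension with a free ideal is semistable,
which by \cite{keating} means that it has a Galois scaffold, and he shows
that the hypotheses cannot simply be omitted. Byott \cite{byott97} obtained
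necessary congruences for the inverse different of an abelian extension to
be free, and Burns \cite{burns} studied free ideals in abelian extensions by
other methods. Passing from a free ideal to its trace in a subfield is a
standard step in this subject; what we add is the use of three independent
ideals. Associated modules in some extensions without a scaffold have
recently been computed in \cite{BLP}.

We do not solve the local Leopoldt problem completely. In the absence of a
scaffold the criterion is not sufficient (Remark~\ref{notsuff}), and we do
not determine which of the extensions satisfying it have a free ideal. What
we settle, for abelian extensions, is which numerical parameters occur.

\subsection{Outline of the paper}

In \S\ref{sec:crit} we recall the numerical criterion and put it in a
convenient form. Its necessity is proved in \S\ref{sec:nec}. We treat the
valuation ring in \S\ref{sec:ring}, and arbitrary ideals in
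\S\ref{sec:ideals}.

\section{The numerical criterion}\label{sec:crit}

Throughout, $K$ is complete for a discrete valuation and has perfect residue
field of characteristic $p$, and $\pi$ is a uniformizing parameter of $K$.
For a finite extension $E/K$, we write $v_E$ for the normalized valuation
and $e(E/K)$ for the ramification index. The extension $L/K$ is finite and
Galois, and its group $G$ is nilpotent. We say that $\euP_L^h$ is
\emph{free} if it is free (necessarily of rank $1$) over $\euA(h)$.

Let $G_j$ be the ramification groups in the lower numbering, let $K_0$ be
the fixed field of $G_1$, and let $q=p^n=[L:K_0]$ with $n\geq1$. The
positive ramification breaks $b_1\leq\cdots\leq b_n$, counted with
multiplicity, are given by $b_i=\max\{j:|G_j|>p^{n-i}\}$.

We follow the notation of \cite{BCE}. Let $\Sq=\{0,1,\ldots,q-1\}$, and let
$r(a)\in\Sq$ be the residue of $a$ mod $q$. For
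$s=\sum_{i=1}^n s_{(n-i)}p^{n-i}\in\Sq$, written in base $p$, put
$$ \eub(s)=\sum_{i=1}^n s_{(n-i)}p^{n-i}b_i. $$
Two non-negative integers are \emph{carry-free} if no carry occurs when they
are added in base $p$. If $s,t\in\Sq$ are carry-free, then $s+t\in\Sq$ and
$\eub(s+t)=\eub(s)+\eub(t)$. Given $h\in\bZ$, define
\begin{equation}\label{def-d}
 \omega=r\bigl(-h-\eub(q-1)\bigr),\qquad
 d(s)=\left\lfloor\frac{\eub(s)+\omega}{q}\right\rfloor .
\end{equation}

\begin{definition}
The \emph{numerical criterion} holds for $(b_1,\ldots,b_n;h)$ if
\begin{equation}\label{crit}
 d(s)+d(t)\leq d(s+t)\quad\text{for all carry-free } s,t\in\Sq .
\end{equation}
\end{definition}

In \cite{BCE} the number $\omega$ is written $b-h$, and \eqref{crit} is
expressed as ``$w(s)=d(s)$ for all $s$''. We will not need the definition of
a scaffold, but only the following result and example.

\begin{theorem}[{\cite[Theorem 3.1]{BCE}}]\label{bce}
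Let $L/K$ be totally ramified of degree $q$, with a Galois scaffold of
precision $\mathfrak c\geq\max(\omega,1)$. If \eqref{crit} holds then
$\euP_L^h$ is free. If $\mathfrak c\geq q+\omega$ then the converse holds.
\end{theorem}

\begin{example}\label{Lc}
Let $K=\mathbb F_q((T))$, let $c>0$ be prime to $p$, and let $L_{q,c}=K(z)$
with $z^q-z=T^{-c}$. This is a totally ramified elementary abelian extension
of degree $q$, with $b_i=c$ for all $i$. It has a Galois scaffold of
precision $\infty$; see \cite{elder}, \cite{BE} and \cite[\S4]{BCE}. So its
free ideals are precisely those for which \eqref{crit} holds.
\end{example}

\begin{lemma}\label{pairs}
\ \\
\noindent (i) The criterion \eqref{crit} fails if and only if there are
carry-free $s,t\in\Sq$ such that $x=r(-\eub(s))$ and $y=r(-\eub(t))$ satisfy
\begin{equation}\label{straddle}
 x\leq\omega,\qquad y\leq\omega,\qquad x+y>\omega .
\end{equation}
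In particular, it depends only on $h\bmod q$ and the residues
$b_i\bmod p^i$.

\noindent (ii) Suppose that $b_i\equiv c\pmod{p^i}$ for all $i$, and that
$gc\equiv-1\pmod q$. Then $\omega=r(c-h)$, and \eqref{crit} fails if and only
if there are positive integers $x$, $y$ satisfying \eqref{straddle} for which
$r(gx)$ and $r(gy)$ are carry-free.
\end{lemma}
\begin{proof}
Put $x=qd(s)-\eub(s)$ and $y=qd(t)-\eub(t)$. These are the representatives of
$-\eub(s)$ and $-\eub(t)$ mod $q$ in the interval $(\omega-q,\omega]$. If $s$,
$t$ are carry-free then
$$ d(s+t)-d(s)-d(t)=\lfloor(\omega-x-y)/q\rfloor . $$
This is negative exactly when $x+y>\omega$, and then $x$, $y$ are both
positive. This proves (i). In (ii) we have $\eub(s)\equiv cs\pmod q$, so that
$s=r(gx)$ and $t=r(gy)$.
\end{proof}

\begin{remark}\label{HA}
If $G_1$ is abelian, the Hasse--Arf Theorem \cite[V, \S7]{serre} for $L/K_0$
gives $b_i\equiv b_n\pmod{p^i}$. Thus Lemma~\ref{pairs}(ii) applies with
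$c=r(b_n)$, provided that $p\nmid b_n$. (This proviso can fail only in
characteristic $0$, when the breaks are maximal.) By Hilbert's formula,
$-c-1$ is then congruent mod $q$ to the exponent of the different of $L/K_0$.
\end{remark}

\section{Necessity of the criterion}\label{sec:nec}

\subsection{Statement of the main result}

We assume that one of the following holds:
\begin{equation}\label{H}\tag{H}
\begin{cases}
 K \text{ has characteristic } p; \text{ or}\\
 p-1 \text{ divides } v_K(p); \text{ or}\\
 (p-1)\,b_i\leq p^i\,e(K_0/K)\,\bigl(v_K(p)-2\bigr)\text{ for }1\leq i\leq n.
\end{cases}
\end{equation}
The second alternative holds if $K$ has characteristic $0$ and contains the
$p$th roots of unity. The third should be compared with the bound
$(p-1)b_i\leq p^ie(K_0/K)v_K(p)$, which is always true.

\begin{theorem}\label{nec}
Let $L/K$ be a finite Galois extension with nilpotent Galois group,
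satisfying \eqref{H}. If $\euP_L^h$ is free over its associated order, then
the numerical criterion holds for $(b_1,\ldots,b_n;h)$.
\end{theorem}

Together with Example~\ref{Lc}, Lemma~\ref{pairs} and Remark~\ref{HA}, this
gives the following.

\begin{corollary}\label{exact}
Let $q=p^n$, let $c>0$ be prime to $p$, and let $h\in\bZ$. The following are
equivalent:
\begin{itemize}
\item[(i)] $\euP_L^h$ is free for some abelian extension $L/K$ satisfying
\eqref{H}, with wild inertia group of order $q$ and with
$b_n\equiv c\pmod q$;
\item[(ii)] $\euP_L^h$ is free for $L=L_{q,c}$;
\item[(iii)] the numerical criterion holds for $(c,\ldots,c;h)$.
\end{itemize}
\end{corollary}

\begin{remark}
The hypothesis \eqref{H} cannot be dropped. Let $L/K$ be cyclic of degree
$p=5$, with $v_K(5)=3$ and $b_1=3$. For $h=0$ we have $d(1)=d(2)=1$, so
\eqref{crit} fails. Nevertheless $\euO_L$ is free, by the result of
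\cite{BBF} on almost maximal ramification.
\end{remark}

\begin{remark}\label{notsuff}
The converse of Theorem~\ref{nec} is false. Take a totally ramified
elementary abelian $p$-extension in characteristic $p$ with
$b_i\equiv-1\pmod{p^i}$ for all $i$, but with $b_1\not\equiv-1\pmod q$. The
criterion holds for $h=0$, by Lemma~\ref{pairs}(ii) with $g=1$ and
$\omega=q-1$. Here $\euO_L$ is isomorphic to the inverse different, which is
not free; see \cite[Theorem 3.10]{byott97} and \cite[\S4.4]{BCE}.
\end{remark}

\subsection{Proofs}

Freeness itself carries too little information to be used in an induction,
so we replace it by a property of three ideals. We show in
Proposition~\ref{descent} that this property passes down each layer of degree
$p$, in $p(p+1)/2$ ways. Lemma~\ref{tame} evaluates it in a tame extension.

\begin{definition}
Let $E/K$ be a finite Galois extension with group $\Gamma$, and let $\rho$ be
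a free generator of $E$ over $K[\Gamma]$. A triple of integers $(i,j,k)$ is
\emph{admissible} for $\rho$ if, for all $\alpha\in K[\Gamma]$,
$$ \alpha\cdot\rho\in\euP_E^i\quad\Longrightarrow\quad
   \alpha\cdot\euP_E^j\subseteq\euP_E^k . $$
\end{definition}

As $G$ is nilpotent, the ramification filtration of $G_1$ can be refined to a
chain $G_1=N_0\supset N_1\supset\cdots\supset N_n=1$ of normal subgroups of
$G$, with each $N_{m-1}/N_m$ of order $p$ and central in $G/N_m$. Let $K_m$ be
the fixed field of $N_m$. Since
$G_{b_m+1}\subseteq N_m\subset N_{m-1}\subseteq G_{b_m}$, Herbrand's theorem
\cite[IV, \S3]{serre} shows that the totally ramified extension $K_m/K_{m-1}$
has break $b_m$.

Fix $m$ for the moment, and write $E=K_m$, $F=K_{m-1}$, $b=b_m$ and
$\Gamma=\Gal(E/K)$. Let $\sigma$ generate $\Gal(E/F)$. The elements
$\Psi=\sigma-1$ and $\Sigma=1+\sigma+\cdots+\sigma^{p-1}$ are central in
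$K[\Gamma]$. For all $l\in\bZ$ we have
\begin{equation}\label{layer}
 \Psi\cdot\euP_E^l\subseteq\euP_E^{l+b},\qquad
 \Sigma\cdot\euP_E^l=\euP_F^{\lceil(l+(p-1)b)/p\rceil},\qquad
 (p-1)b\leq v_E(p);
\end{equation}
see \cite[IV, \S2 and V, \S3]{serre}. We say that $\Theta\in K[\Gamma]$
\emph{raises valuations by $a$} if $\Theta\cdot\euP_E^l\subseteq\euP_E^{l+a}$
for all $l$.

\begin{lemma}\label{factor}
Assume \eqref{H}, and let $s,t,u\geq0$ be integers with $s+t+u=p-1$. Then
$\Sigma$ is a sum of products $\Theta_1\Theta_2\Theta_3$, where $\Theta_1$,
$\Theta_2$, $\Theta_3$ are central elements of $K[\Gamma]$ which raise
valuations by $sb$, $tb$, $ub$ respectively.
\end{lemma}
\begin{proof}
We have
$$ \Sigma=\sum_{l=0}^{p-1}\binom{p}{l+1}\Psi^l=\Psi^s\Psi^t\Psi^u+pU
   \quad\text{with } U\in\bZ[\sigma]. $$
The first term has the required form, and this settles characteristic $p$.
In characteristic $0$, let $e=v_K(p)$ and $\beta=b/e(E/K)$. We claim that
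\begin{equation}\label{ceil}
 \lceil s\beta\rceil+\lceil t\beta\rceil+\lceil u\beta\rceil\leq e .
\end{equation}
By \eqref{layer}, $\beta\leq e/(p-1)$. If $e/(p-1)$ is an integer,
\eqref{ceil} follows at once. Under the third alternative of \eqref{H}, the
left-hand side is an integer less than $(p-1)\beta+3\leq e+1$, so
\eqref{ceil} again holds. Hence $pU$ is the product of
$\Theta_1=\pi^{\lceil s\beta\rceil}$, $\Theta_2=\pi^{\lceil t\beta\rceil}$ and
an element $\Theta_3\in\pi^{\lceil u\beta\rceil}\euO_K[\sigma]$.
\end{proof}

If $\rho$ generates $E$ over $K[\Gamma]$, then $\Sigma\cdot\rho$ generates
$F=\Sigma\cdot E$ over $K[\Gal(F/K)]$, and does so freely by a comparison of
dimensions.

\begin{proposition}\label{descent}
Assume \eqref{H}, and let $s,t,u\geq0$ with $s+t+u=p-1$. If $(i,j,k)$ is
admissible for $\rho\in E$, then $(i',j',k')$ is admissible for
$\rho'=\Sigma\cdot\rho\in F$, where
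$$ i'=\left\lceil\frac{i+(p-1-s)b}{p}\right\rceil,\quad
   j'=\left\lceil\frac{j+(p-1-t)b}{p}\right\rceil,\quad
   k'=\left\lceil\frac{k+ub}{p}\right\rceil . $$
\end{proposition}
\begin{proof}
Let $\alpha'\in K[\Gal(F/K)]$ satisfy $\alpha'\cdot\rho'\in\euP_F^{i'}$, and
let $y'\in\euP_F^{j'}$. We must show that $\alpha'\cdot y'\in\euP_F^{k'}$. By
\eqref{layer}, there are
$$ x\in\euP_E^{i-sb},\quad y\in\euP_E^{j-tb}\qquad\text{with}\qquad
   \Sigma\cdot x=\alpha'\cdot\rho',\quad \Sigma\cdot y=y'. $$
Write $x=\alpha\cdot\rho$ with $\alpha\in K[\Gamma]$. As $\Sigma$ is central,
$\alpha\cdot\rho'=\Sigma\cdot x=\alpha'\cdot\rho'$. Since $\rho'$ is a free
generator of $F$, the image of $\alpha$ in $K[\Gal(F/K)]$ is $\alpha'$. Thus
$\alpha'\cdot y'=\alpha\Sigma\cdot y$. By Lemma~\ref{factor}, this is a sum of
terms
$$ \Theta_3\cdot\bigl((\Theta_1\alpha)\cdot(\Theta_2\cdot y)\bigr). $$
In each term, $(\Theta_1\alpha)\cdot\rho=\Theta_1\cdot x\in\euP_E^i$ and
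$\Theta_2\cdot y\in\euP_E^j$. By admissibility,
$(\Theta_1\alpha)\cdot(\Theta_2\cdot y)\in\euP_E^k$. Hence
$\alpha'\cdot y'\in\euP_E^{k+ub}\cap F=\euP_F^{k'}$.
\end{proof}

We now turn to the tame extension $K_0/K$, whose group we denote by
$\Gamma_0$. Every fractional ideal of $K_0$ is free of rank $1$ over
$\euO_K[\Gamma_0]$, by \cite[Theorem 1]{ullom}.

\begin{lemma}\label{tame}
Suppose that $\euP_{K_0}^v=\euO_K[\Gamma_0]\cdot\rho_0$. If $(i,j,k)$ is
admissible for $\rho_0$, then $k\leq i+j-v$.
\end{lemma}
\begin{proof}
Choose $\alpha=\sum_\tau a_\tau\tau\in K[\Gamma_0]$ such that
$\euP_{K_0}^i=\euO_K[\Gamma_0]\,\alpha\cdot\rho_0$. Let $f_0$ be the residue
degree of $K_0/K$. Comparing the lattices $\euO_K[\Gamma_0]\alpha$ and
$\euO_K[\Gamma_0]$, we see that the determinant of right multiplication by
$\alpha$ has valuation $f_0(i-v)$. Left multiplication has the same
determinant: the two matrices are $(a_{\nu^{-1}\tau})_{\tau,\nu}$ and
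$(a_{\tau\nu^{-1}})_{\tau,\nu}$, and they are interchanged by
$(\tau,\nu)\mapsto(\nu^{-1},\tau^{-1})$. So $\alpha$ acts on $K_0$ with a
determinant of valuation $f_0(i-v)$. As
$\alpha\cdot\euP_{K_0}^j\subseteq\euP_{K_0}^k$, we obtain
$f_0(i-v)\geq f_0(k-j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
For $s\in\Sq$, put $f(s)=\lceil(h+\eub(s))/q\rceil$, and let $v=f(q-1)$. By
\eqref{def-d} we have $qv=h+\eub(q-1)+\omega$. As
$\eub(q-1-s)=\eub(q-1)-\eub(s)$, it follows that
\begin{equation}\label{f-d}
 f(q-1-s)=v-d(s).
\end{equation}

Let $\euP_L^h=\euA(h)\cdot\rho$. Then $\rho$ is a free generator of $L$ over
$K[G]$, and $\alpha\cdot\rho\in\euP_L^h$ only if $\alpha\in\euA(h)$. Thus
$(h,h,h)$ is admissible for $\rho$. Let $\rho_0=\Tr_{L/K_0}(\rho)$. We will
use repeatedly the identity
$\lceil(\lceil x\rceil+a)/p\rceil=\lceil(x+a)/p\rceil$ for $a\in\bZ$. With
\eqref{layer}, it gives $\Tr_{L/K_0}(\euP_L^h)=\euP_{K_0}^v$. Hence
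$\euP_{K_0}^v=\euA_0\cdot\rho_0$, where $\euA_0$ is the image of $\euA(h)$ in
$K[\Gamma_0]$. Now $\euA_0$ contains $\euO_K[\Gamma_0]$ and preserves the free
$\euO_K[\Gamma_0]$-module $\euP_{K_0}^v$, so $\euA_0=\euO_K[\Gamma_0]$.

Let $s,t\in\Sq$ be carry-free, and let $u=q-1-s-t$. In each position, the
digits of $s$, $t$ and $u$ add up to $p-1$. Apply Proposition~\ref{descent}
to $K_m/K_{m-1}$ for $m=n,n-1,\ldots,1$ in turn, using the digits
$s_{(n-m)}$, $t_{(n-m)}$, $u_{(n-m)}$. We find that
$$ \bigl(f(q-1-s),\ f(q-1-t),\ f(u)\bigr) $$
is admissible for $\rho_0$. By \eqref{f-d} and Lemma~\ref{tame},
$$ v-d(s+t)\leq\bigl(v-d(s)\bigr)+\bigl(v-d(t)\bigr)-v, $$
which is \eqref{crit}.
\end{proof}

\section{The valuation ring}\label{sec:ring}

\subsection{Statement of the results}

Let $\cS(q)$ be the set of integers $c$, with $0<c<q$ and $p\nmid c$, such
that the numerical criterion holds for $(c,\ldots,c;0)$. By \cite{BE}, this
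is the set introduced in \cite{byott08}. By Corollary~\ref{exact}, it is
precisely the set of residues $r(b_n)$, prime to $p$, of those abelian
extensions satisfying \eqref{H} whose valuation ring is free. Miyata's
extensions \cite{miyata} show that every element of $\cS(q)$ also occurs in
characteristic $0$.

For $n\leq2$, the set $\cS(q)$ consists of the divisors of $q-1$
\cite{BF,byott08}. The next theorem shows that divisibility conditions are
responsible for freeness in every degree.

\begin{theorem}\label{div}
For each $n\geq1$ there are finite sets $\mathcal P_1,\ldots,\mathcal P_k$ of
polynomials in $\bZ[X]$ of degree at most $n$, independent of $p$, with the
following properties. For a prime $p$ and an integer $c>0$ prime to $p$,
consider the condition
\begin{equation}\label{D}\tag{$\mathrm D_n$}
 \text{for some } i,\quad c\mid P(p)\ \text{ for all } P\in\mathcal P_i .
\end{equation}
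\begin{itemize}
\item[(i)] If $c\in\cS(p^n)$ then \eqref{D} holds.
\item[(ii)] If \eqref{D} holds then $c\in\cS(p^m)$ for all
$m\geq n+\lfloor\log_pc\rfloor$.
\item[(iii)] Each $\mathcal P_i$ contains a polynomial $\sum_j a_jX^j$ with
$0<\sum_j a_j^2\leq4(n+1)$.
\end{itemize}
\end{theorem}

Thus, for $c<p$, the condition \eqref{D} is equivalent to $c\in\cS(p^n)$. For
any $c<p^n$, it is necessary for $c\in\cS(p^n)$ and sufficient for
$c\in\cS(p^{2n-1})$.

\begin{corollary}\label{few}
Let $L/K$ be an abelian extension satisfying \eqref{H}, with $p\nmid b_n$,
and suppose that $\euO_L$ is free. Then $r(b_n)$ divides
$a_0+a_1p+\cdots+a_np^n$ for some integers $a_j$ with
$0<\sum_j a_j^2\leq4(n+1)$. The number $|\cS(q)|$ of possible values of
$r(b_n)$ is $O_{n,\varepsilon}(p^\varepsilon)$ for every $\varepsilon>0$, and
is always at most $2\sqrt q$.
\end{corollary}

\subsection{Proofs}

We first express the criterion in terms of the base-$p$ expansions of
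fractions with denominator $c$. This leads to the condition that a certain
subgroup of a torus avoids an open set which does not depend on $p$. A
compactness argument then produces the sets $\mathcal P_i$, and a Fourier
series gives the explicit bound.

Write $\{x\}$ for the fractional part of $x$, and let $\bT=\mathbb R/\bZ$. Let
$U\subset\bT^{n+1}\times\bT^{n+1}$ be the set of pairs
$\bigl((\xi_0,\ldots,\xi_n),(\eta_0,\ldots,\eta_n)\bigr)$, with all
coordinates nonzero, such that
$$ \{\xi_j\}+\{\eta_j\}<1\ \text{ for }0\leq j<n,\qquad
   \{\xi_n\}+\{\eta_n\}>1 . $$
This set is open. We call a closed subgroup $H$ of $\bT^{n+1}$ \emph{good} if
$(H\times H)\cap U=\emptyset$. We identify the character group $\bZ^{n+1}$ of
$\bT^{n+1}$ with the group of polynomials in $\bZ[X]$ of degree at most $n$.
The finite group
$$ H(c,p)=\{(\xi,p\xi,\ldots,p^n\xi):\xi\in c^{-1}\bZ/\bZ\} $$
then has annihilator $\{P:c\mid P(p)\}$.

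\begin{lemma}\label{sandwich}
Let $c>0$ be prime to $p$. If $c\in\cS(p^n)$ then $H(c,p)$ is good. If
$H(c,p)$ is good then $c\in\cS(p^m)$ for all
$m\geq n+\lfloor\log_pc\rfloor$.
\end{lemma}
\begin{proof}
Let $c<p^m$, and apply Lemma~\ref{pairs}(ii) in degree $p^m$ with $h=0$, so
that $\omega=c$. We may ignore $x=c$, since $r(gc)=p^m-1$ is carry-free only
with the residue $0$; likewise we may ignore $y=c$. For $0<x<c$, put
$s=r(gx)$. Then $p^m$ divides $cs+x$, and $\xi=(cs+x)/(cp^m)$ is a nonzero
element of $c^{-1}\bZ\cap[0,1)$ with $s=\lfloor p^m\xi\rfloor$ and
$x=c\{p^m\xi\}$. Every such $\xi$ arises in this way.

For $\xi,\eta\in c^{-1}\bZ\cap[0,1)$, put
$\lambda_j=\{p^j\xi\}+\{p^j\eta\}$. Then
$\delta_j=p\lambda_j-\lambda_{j+1}$ is the sum of the $(j+1)$st digits of
$\xi$ and $\eta$ after the point. We conclude that $c\notin\cS(p^m)$ if and
only if there are $\xi$, $\eta$ such that
\begin{equation}\label{digits}
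 \delta_j\leq p-1\ \text{ for }0\leq j<m,\qquad \lambda_m>1 .
\end{equation}

If $H(c,p)$ is not good, there are $\xi$, $\eta$ with $\lambda_j<1$ for $j<n$
and $\lambda_n>1$. Then $\delta_j\leq p\lambda_j<p$ for $j<n$, so
\eqref{digits} holds with $m=n$. This proves the first assertion.

Now let $m\geq n+\lfloor\log_pc\rfloor$, so that $c<p^m$, and suppose that
\eqref{digits} holds. Since $1<\lambda_m<2$, none of $\xi$, $\eta$, $\xi+\eta$
is an integer, and the same is true after multiplication by any power of $p$.
Let $l$ be least with $\lambda_l>1$. Then $\lambda_j<1$ for $j<l$. From
\eqref{digits} we have $\lambda_{j+1}-1\geq p(\lambda_j-1)$ for $j<m$, whence
$$ 1>\lambda_m-1\geq p^{m-l}(\lambda_l-1)\geq p^{m-l}/c . $$
So $m-l\leq\lfloor\log_pc\rfloor$, and therefore $l\geq n$. The elements of
$H(c,p)$ given by $p^{l-n}\xi$ and $p^{l-n}\eta$ form a point of $U$, so
$H(c,p)$ is not good.
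\end{proof}

The next lemma is essentially a case of a theorem of Lawrence
\cite{lawrence}, which Borisov \cite{borisov} used in a similar way to
classify toric singularities. We include a proof.

\begin{lemma}\label{lawrence}
There are finitely many good subgroups $H_1,\ldots,H_k$ such that every good
subgroup is contained in one of them.
\end{lemma}
\begin{proof}
Closed subgroups $H$ correspond bijectively to their annihilators
$\Lambda\subseteq\bZ^{n+1}$. Identifying $\Lambda$ with its indicator
function, we view the set of all subgroups $\Lambda$ as a closed subset of the
compact metrizable space $\{0,1\}^{\bZ^{n+1}}$. This indicator function is the
Fourier transform of the Haar probability measure $\mu_H$ of $H$, so $\mu_H$
depends continuously on $\Lambda$ in the weak topology. Now $H$ is good if and
only if $(\mu_H\times\mu_H)(U)=0$. As $U$ is open, this is a closed condition.
Hence the good subgroups form a compact set.

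For any $\Lambda'$, the set $\{\Lambda:\Lambda\supseteq\Lambda'\}$ is an open
neighborhood of $\Lambda'$, because $\Lambda'$ is finitely generated. Finitely
many of these neighborhoods, with $\Lambda'$ the annihilator of a good
subgroup, therefore cover the set of good subgroups.
\end{proof}

For the explicit bound we use a type of test function which goes back to
Yudin \cite{yudin}.

\begin{lemma}\label{short}
The annihilator of a good subgroup contains a vector $a$ with
$0<|a|^2\leq4(n+1)$.
\end{lemma}
\begin{proof}
Define $u$ on $\bT$ by $u(x)=\cos4\pi x$ for $|x|\leq1/8$, and $u(x)=0$
elsewhere. (In this proof $\pi$ is the real number.) Let $\phi=u*u$. This is a
non-negative $C^2$ function with $\phi(0)>0$, which vanishes outside
$(-1/4,1/4)$. Its Fourier coefficients $\hat\phi(l)=\hat u(l)^2$ are
non-negative and $O(l^{-4})$. Moreover,
$$ \phi''(x)+16\pi^2\phi(x)=4\pi\bigl(u(x-\tfrac18)+u(x+\tfrac18)\bigr)\geq0 . $$
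On $\bT^{n+1}$, put $\Phi(x)=\prod_j\phi(x_j)$ and
$F=\Delta\Phi+4\pi^2(4n+5)\Phi$, where $\Delta$ is the Laplacian. Then
$F\geq4\pi^2\Phi$, the function $F$ vanishes outside $(-1/4,1/4)^{n+1}$, and it
has the absolutely summable Fourier coefficients
$$ \hat F(a)=4\pi^2\bigl(4n+5-|a|^2\bigr)\hat\Phi(a). $$

Suppose that the annihilator $\Lambda$ of $H$ contains no vector of the
required kind. Then $\hat F(a)\leq0$ for all nonzero $a\in\Lambda$. For every
$z\in\bT^{n+1}$ we therefore have
$$ \int F(x-z)\,d\mu_H(x)=\sum_{a\in\Lambda}\hat F(a)\cos(2\pi a\cdot z)
   \geq\sum_{a\in\Lambda}\hat F(a)=\int F\,d\mu_H>0 . $$
Taking $z=(1/4,\ldots,1/4,3/4)$, we find $x\in H$ with $0<\{x_j\}<1/2$ for
$j<n$ and $1/2<\{x_n\}<1$. Then $(x,x)\in U$, so $H$ is not good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Take $H_1,\ldots,H_k$ as in Lemma~\ref{lawrence}. Let $\mathcal P_i$ be a
finite generating set of the annihilator of $H_i$, chosen to contain a vector
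as in Lemma~\ref{short}. Then (iii) holds. The condition \eqref{D} says that
$H(c,p)$ lies in some $H_i$, which is to say that $H(c,p)$ is good. So (i) and
(ii) follow from Lemma~\ref{sandwich}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{few}]
The first assertion follows from Corollary~\ref{exact} and
Theorem~\ref{div}. For fixed $n$ it involves finitely many polynomials $P$. If
$p>2\sqrt{n+1}$ then their coefficients satisfy $|a_j|<p$, so that
$0<|P(p)|<p^{n+1}$. The standard bound for the number of divisors now gives
$|\cS(q)|=O_{n,\varepsilon}(p^\varepsilon)$.

For the last assertion, let $c\in\cS(q)$ with $c>\sqrt q$, and write $q=jc+x$
with $0<x<c$. Then $1\leq j<\sqrt q$ and $r(gx)=j$. By Lemma~\ref{pairs}(ii),
$j$ and $r(gy)$ are not carry-free for any of the $x$ integers $y$ with
$c-x<y\leq c$. By Lucas's Theorem, the integer-valued polynomial
$\binom{gy+j}{j}$, of degree $j$ in $y$, is divisible by $p$ at these $x$
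consecutive integers. If $x>j$, taking finite differences shows that it is
divisible by $p$ at every integer, which is false for $y=0$. Hence $x\leq j$,
that is, $q/j-1\leq c<q/j$. So $j$ determines $c$, and
$|\cS(q)|\leq2\sqrt q$.
\end{proof}

\begin{example}
If $c\mid p^m-1$ with $1\leq m\leq n$, then $\lambda_n=\lambda_{n-m}$, so
$H(c,p)$ is good. If $c\mid p^m+1$ with $1\leq m<n$, then
$\lambda_0+\lambda_m=2$ for nonzero $\xi$, $\eta$, so $H(c,p)$ is again good.
Thus $\cS(p^n)$ contains every $c<p$ which divides $p^m+1$ for some $m<n$. For
instance $5\in\cS(p^3)$ whenever $p>5$ and $p\equiv\pm2\pmod5$, although $5$
divides none of $p-1$, $p^2-1$, $p^3-1$; cf.~\cite[\S3]{byott08}.
\end{example}

\section{Arbitrary ideals}\label{sec:ideals}

\subsection{Statement of the result}

Fix $p$, and consider the following problem. The input is a pair of $n$-digit
base-$p$ integers $c,h\in\Sq$, with $q=p^n$ and $p\nmid c$. The question is
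whether $\euP_L^h$ is free for $L=L_{q,c}$. By Corollary~\ref{exact}, it is
equivalent to ask whether any abelian extension satisfying \eqref{H}, with
these parameters, has $\euP_L^h$ free.

\begin{theorem}\label{hard}
For every prime $p$, this problem is coNP-complete.
\end{theorem}

\begin{remark}
It is essential that $n$ varies. By Lemma~\ref{pairs}(i), the failure of
\eqref{crit} is the solubility of a system of linear inequalities in $2n+2$
integer unknowns: the digits of $s$ and $t$, and two quotients by $q$. For
fixed $n$, Lenstra's algorithm \cite{lenstra} decides this in time polynomial
in $\log p$. We do not know whether Theorem~\ref{hard} remains true if we
require $h=0$.
\end{remark}

\subsection{Proof}

We use the problem of positive one-in-three satisfiability, which is
NP-complete \cite{schaefer}. We are given a family of three-element subsets
$C$ of $\{1,\ldots,k\}$, and must decide whether the system
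\begin{equation}\label{sat}
 \sum_{i\in C}\xi_i=1\quad\text{for all } C
\end{equation}
has a solution with all $\xi_i\in\{0,1\}$. For each variable $\xi_i$, adjoin a
new variable $\xi_{i'}$ and the equation $\xi_i+\xi_{i'}=1$, and renumber. The
sets $C$ now have two or three elements, and any solution of \eqref{sat} in
$\{-1,0,1\}^k$ lies in $\{0,1\}^k$.

The plan is to build the integer $g$ of Lemma~\ref{pairs}(ii) out of widely
separated blocks of digits. Two of the blocks fix the approximate sizes of $x$
and $y$. The others force $x$ to solve a problem of simultaneous Diophantine
approximation, of the kind shown to be hard by Lagarias \cite{lagarias}, which
encodes \eqref{sat}.

Put
$$ R=p^3,\qquad M=R^2,\qquad Z=M^3,\qquad Y=Z^{3k},\qquad \omega=(M+1)Y-1 . $$
A \emph{test} is a vector $(\gamma_0,\gamma_1,\ldots,\gamma_k)$ of one of the
following kinds, in which all unspecified entries are $0$:
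\begin{itemize}
\item[(a)] $\gamma_i=MR$ for one index $i\geq1$;
\item[(b)] $\gamma_i=1$ or $\gamma_i=R-1$ for one index $i\geq1$;
\item[(c)] $\gamma_0=R-1$, and $\gamma_i=M$ for all $i$ in one of the sets $C$.
\end{itemize}
The \emph{multipliers} are $1$, $M-1$, and the integers
\begin{equation}\label{mult}
 \mu=aR+\gamma_0+\sum_{i=1}^k\gamma_iZ^{3k-i},
\end{equation}
where $\gamma$ is a test and $0\leq a<M$.

\begin{lemma}\label{encode}
The system \eqref{sat} has a solution in $\{0,1\}^k$ if and only if there are
positive integers $x$, $y$ satisfying \eqref{straddle} such that $\mu x$ and
$\mu y$ are carry-free for every multiplier $\mu$.
\end{lemma}
\begin{proof}
Given a solution, take $x=MY+\sum_i\xi_iZ^i$ and $y=Y$. These satisfy
\eqref{straddle}. We expand $\mu x$ and $\mu y$ as polynomials in $Z$. All
coefficients are at most $M^2R+3MR<Z$, so it is enough to check that
corresponding coefficients are carry-free. For $\mu=1$ or $M-1$, only the
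coefficients of $Z^{3k}$ need attention; they are $M\mu$ and $\mu<M$.

For $\mu$ as in \eqref{mult}, the only powers of $Z$ occurring in $\mu y$ are
$Z^{3k}$ and the $Z^{6k-i}$. At $Z^{6k-i}$ the coefficients of $\mu x$ and
$\mu y$ are $M\gamma_i$ and $\gamma_i$. These are carry-free, since $\gamma_i$
is either a power of $p$ or less than $M$. At $Z^{3k}$ they are
$$ M(aR+\gamma_0)+\sum_{i\geq1}\gamma_i\xi_i\qquad\text{and}\qquad
   aR+\gamma_0<MR . $$
For tests (a) and (c), the first of these is a multiple of $MR$. For tests (b),
it is a multiple of $MR$ plus a non-negative integer less than $R$, while the
second is a multiple of $R$. In all cases there is no carry.

Conversely, suppose that $x$ and $y$ are given, with $x\geq y$. The absence of
carries implies that
\begin{equation}\label{nocarry}
 \{\mu x/V\}+\{\mu y/V\}<1
\end{equation}
for every multiplier $\mu$ and every power $V$ of $p$. Take $\mu=1$. As
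$x+y>MY$, the case $V=MY$ shows that $x\geq MY$. So $x=MY+x'$ with
$0\leq x'<Y$, and $x'+y\geq Y$. The case $V=Y$ now shows that $y\geq Y$. Next
take $\mu=M-1$ and $V=M^2Y$. Since $\mu y\leq\mu x<V$, we get
$(M-1)(x+y)<M^2Y$, that is, $(M-1)(x'+y)<MY$. Writing $\epsilon=1/(M-1)$, we
deduce that
\begin{equation}\label{pinned}
 \frac1M\leq\frac{y}{MY}<\epsilon,\qquad 0\leq\frac{x'}{Y}<\epsilon .
\end{equation}

For a test $\gamma$, put
$$ \theta=\frac1{MR}\Bigl(\frac{\gamma_0}{Y}
      +\sum_{i=1}^k\frac{\gamma_i}{Z^i}\Bigr), $$
so that \eqref{mult} reads $\mu/(MRY)=\theta+a/(MY)$. By \eqref{pinned}, we can
choose $a$ with $0\leq a<M$ so that $\{y\theta+ay/(MY)\}>1-\epsilon$. Then
$\{x\theta+ax'/(MY)\}<\epsilon$ by \eqref{nocarry}. Since
$0\leq ax'/(MY)<\epsilon$, it follows that
\begin{equation}\label{approx}
 \|x\theta\|<\epsilon\quad\text{for every test,}
\end{equation}
where $\|\cdot\|$ denotes the distance to the nearest integer.

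Choose real numbers $z_i\equiv x/Z^i\pmod{MR}$ with $|z_i|\leq MR/2$. The test
(a) shows that $|z_i-\xi_i|<\epsilon$ for some $\xi_i\in\bZ$. The test
$\gamma_i=1$ gives $|z_i|<\epsilon MR<2R$. Hence $(R-1)|z_i|<MR/2$, and the
test $\gamma_i=R-1$ gives $(R-1)|z_i|<\epsilon MR$. As $R\geq8$, this implies
that $|z_i|<6/5$, so $\xi_i\in\{-1,0,1\}$. Finally, for a test (c) we have
$$ x\theta\equiv\frac1R\Bigl(\sum_{i\in C}z_i-1\Bigr)+\frac{(R-1)x'}{MRY}
   \pmod 1 . $$
By \eqref{pinned} and \eqref{approx},
$$ \Bigl\|\frac1R\Bigl(\sum_{i\in C}\xi_i-1\Bigr)\Bigr\|
   <\epsilon+\frac{3\epsilon}{R}+\frac{\epsilon}{M}<\frac1R . $$
So $R$ divides $\sum_{i\in C}\xi_i-1$, which has absolute value at most $4$.
Thus \eqref{sat} holds, and consequently all the $\xi_i$ lie in $\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
The problem is in coNP, since a pair $s$, $t$ violating \eqref{crit} certifies
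that the ideal is not free.

Given a system \eqref{sat}, list the multipliers as
$\mu_0=1,\mu_1,\ldots,\mu_J$, and let $V$ be the least power of $p$ exceeding
$\omega\max_j\mu_j$. Put
$$ q=V^{J+1},\qquad g=\sum_{j=0}^J\mu_jV^j . $$
Then $p\nmid g$. Define $c\in\Sq$ by $gc\equiv-1\pmod q$, and put
$h=r(c-\omega)$, so that $r(c-h)=\omega$. Both $J$ and $\log V$ are bounded
linearly in the size of \eqref{sat}, so $c$ and $h$ can be computed in
polynomial time.

For $0<x\leq\omega$, the base-$V$ digits of $r(gx)=gx$ are the numbers
$\mu_jx$. Hence, for $0<x,y\leq\omega$, the residues $r(gx)$ and $r(gy)$ are
carry-free exactly when $\mu_jx$ and $\mu_jy$ are carry-free for all $j$. By
Example~\ref{Lc} and Lemmas~\ref{pairs}(ii) and~\ref{encode}, the ideal
$\euP_L^h$ of $L=L_{q,c}$ is free if and only if \eqref{sat} has no solution in
$\{0,1\}^k$.
\end{proof}

\end{document}
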